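# A short proof of the Kirillov–Noumi raising and lowering theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Noumi constructed operators that add a column to, or remove a column from, a Macdonald polynomial. We derive their theorem, with both exact constants, from one exchange relation, $D(z)\mathcal B_m(z)=\mathcal B_m(qz)D(z)$. The proof uses no Cauchy identity, norm formula or Pieri rule, and it never converts the operators to $q$-difference form. It also gives their action on every Macdonald polynomial, in the form conjectured by Lapointe and Vinet.

## 1. The theorem

Let $\mathbb K=\mathbb Q(q,t)$ and $L=\mathbb K[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $\Lambda\subset L$ be the symmetric subring. Let $s_i$ exchange $x_i$ and $x_{i+1}$. Define operators on $L$ by

$$T_i=1+\frac{x_i-t^{-1}x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad (\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),$$

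$$Y_i=T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad Y_i^*=T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1}.$$

Our $T_i$ is the $\overline T_i$ of [KN1].

Write $[k]=\{1,\dots,k\}$. For $I=\{i_1<i_2<\cdots\}\subseteq[n]$, put $x_I=\prod_{i\in I}x_i$, and let $1_I\in\mathbb Z^n$ be the indicator vector of $I$. We abbreviate $1_{[m]}$ to $1^m$. For $0\le m\le n$ put

$$B_m=\sum_{|I|=m}x_I\prod_{\nu=1}^m(1-t^{m+1-\nu}Y_{i_\nu}),\qquad A_m=\sum_{|I|=m}x_I^{-1}\prod_{\nu=1}^m(1-t^{\nu-1}Y^*_{i_\nu}).$$

Let $P_\lambda$ be the monic Macdonald polynomial. Its integral form is $J_\lambda=c_\lambda P_\lambda$, where $c_\lambda=\prod_{s\in\lambda}(1-q^{\mathrm{arm}(s)}t^{\mathrm{leg}(s)+1})$.

**Theorem A** (Kirillov–Noumi [KN1, Theorems 1 and 3.1]). *For every partition $\lambda$ with $\ell(\lambda)\le m\le n$,*

$$B_mJ_\lambda=J_{\lambda+1^m},\qquad A_mJ_\lambda=a_\lambda J_{\lambda-1^m},$$

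*where*

$$a_\lambda=\prod_{i=1}^m(1-q^{\lambda_i}t^{m-i})(1-q^{\lambda_i-1}t^{n-i+1})\in\mathbb Z[q,t].$$

*If $\ell(\lambda)<m$, then $a_\lambda=0$ and the second formula means $A_mJ_\lambda=0$.*

### Earlier proofs

The raising operators for Jack polynomials are due to Lapointe and Vinet [LV0]. For Macdonald polynomials I know the following proofs.

- The original proof [KN1] applies the operators to the Cauchy kernel and expands the result in the Mimachi basis of rational functions. It needs the Hecke algebra action on that basis, the Cauchy identity and Macdonald's norm formula.

- The second proof of Kirillov and Noumi [KN2] is the simplest known to me that treats both operators. It reduces to $q=t$ through a kernel identity that does not involve $q$, and settles that case with determinants. It again needs the Cauchy identity and the norm formula. It concerns the $q$-difference forms of the operators, so Theorem A also requires the conversion in [KN1, §7].

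- Lapointe and Vinet [LV2, LV3] prove the raising half by comparing three families of operators. They use the Pieri rule, an identity of Garsia and Tesler, the expansion of $J_\lambda$ in two sets of variables, and either a ${}_1\phi_1$ summation or a normal-ordering argument.

### What is new

We insert a parameter $z$. Put

$$R_I(z)=\prod_{\nu=1}^{|I|}(1-zt^{1-\nu}Y_{i_\nu}),\qquad \mathcal B_m(z)=\sum_{|I|=m}x_IR_I(z),\qquad D(z)=R_{[n]}(z).$$

Then $\mathcal B_m(t^m)=B_m$, and $\mathcal B_m(0)$ is multiplication by the elementary symmetric polynomial $e_m$. We prove that on $\Lambda$

$$\boxed{D(z)\,\mathcal B_m(z)=\mathcal B_m(qz)\,D(z).}\tag{1}$$

Since $D(z)$ is diagonal in the basis $P_\lambda$, this is a first-order scalar $q$-difference equation for each matrix entry of $\mathcal B_m(z)$. Solving it shows that the unwanted entries vanish at $z=t^m$ for raising, and at $z=1$ for lowering. Evaluation at one point then gives $a_\lambda$.

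The contribution of this paper is that proof, which occupies §§3–5. It replaces all the tools listed above by (1). Its inputs are the basic facts in §2 and the finite $q$-binomial theorem.

Several ideas come from earlier work. The intertwiner $\Phi$ in §3 is due to Knop and Sahi [Kn, Sa]; see also [BF]. The involution $\iota$ and Lemma 1(b) appear in [KN1], and are verified again here. Theorem B below was conjectured by Lapointe and Vinet, who noted that it implies the raising property [LV1, Conjecture 8; LV3, §5]. Closely related conjugation identities occur in [BEF, W, GM], so I make no priority claim for the statement of Theorem B.

## 2. Standard facts

**Elementary relations.** The operator $T_i$ commutes with multiplication by $s_i$-invariant elements, and $T_if=f$ if and only if $s_if=f$. The ring $L$ has basis $1,x_i$ over the $s_i$-invariants. Checking on this basis gives

$$(T_i-1)(1+tT_i)=0,\qquad tT_ix_iT_i=x_{i+1}.\tag{2}$$

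The definition of $\omega$ gives

$$x_i\omega=\omega x_{i+1}\ \ (i<n),\qquad qx_n\omega=\omega x_1,$$

$$T_i\omega=\omega T_{i+1}\ \ (i<n-1),\qquad T_{n-1}\omega^2=\omega^2T_1.\tag{3}$$

**Macdonald polynomials** [M1, VI.3–4]. Call $\lambda\in\mathbb Z^n$ *dominant* if $\lambda_1\ge\dots\ge\lambda_n$. The rule $P_{\lambda+1^n}=e_nP_\lambda$ extends $P_\lambda$ to all dominant $\lambda$, giving a basis of $\Lambda$. Let $\tau_i$ substitute $qx_i$ for $x_i$. Then $P_\lambda$ is the unique eigenfunction of

$$M=\sum_i\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,\tau_i$$

that equals the monomial symmetric function $m_\lambda$ plus terms lower in dominance order.

**Cherednik's operators.** We quote the following basic facts ([C]; see [M2, Chapters 4–5]):

$$Y_iY_j=Y_jY_i,\qquad T_iY_{i+1}T_i=Y_i,\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1),\tag{4}$$

$$D(z)P_\lambda=d_\lambda(z)P_\lambda,\qquad d_\lambda(z)=\prod_{i=1}^n(1-zq^{\lambda_i}t^{1-i}).\tag{5}$$

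Equation (5) extends from partitions to all dominant $\lambda$ because $Y_ie_n=qe_nY_i$.

By (2) and (4), $T_i$ commutes with $tY_i+Y_{i+1}$ and with $Y_iY_{i+1}$. Hence $T_i$ commutes with $R_I(z)$ whenever $s_iI=I$. In particular, $D(z)$ commutes with every $T_i$, and therefore also with $\omega=T_{n-1}^{-1}\cdots T_1^{-1}Y_1$.

**An involution.** Let $\iota$ be the ring involution of $L$ that inverts $q$, $t$ and every $x_i$. It commutes with $s_i$, $\tau_i$ and $\omega$. Substitution gives $\iota T_i\iota=tT_i+1-t=T_i^{-1}$, so $\iota Y_i\iota=Y_i^*$.

Substitution also gives $\iota M\iota=t^{1-n}M$. Thus $\iota P_\lambda$ is an eigenfunction of $M$ with leading term $m_{\lambda^*}$, where $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$. Consequently

$$A_m=\iota\,\mathcal B_m(1)\,\iota,\qquad \iota P_\lambda=P_{\lambda^*}.\tag{6}$$

## 3. The exchange relation

**Lemma 1.** *Let $f\in\Lambda$.*

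(a) *We have $\mathcal B_m(z)f=H\,x_{[m]}R_{[m]}(z)f$, where $H$ is a polynomial in the $T_i$ that does not depend on $f$ or $z$.*

(b) *We have $\mathcal B_m(z)f\in\Lambda[z]$.*

*Proof.* Put $F_I=x_IR_I(z)f$. Suppose $i\in I$ and $i+1\notin I$, where $i<n$. Write

$$F_I=x_{I\setminus\{i\}}\,x_i(1-uY_i)g,$$

where $1-uY_i$ is the factor of $R_I(z)$ containing $Y_i$, and $g$ is the result of applying the other factors to $f$. By (4), $T_ig=g$. So (2) and (4) give

$$tT_i\,x_i(1-uY_i)g=x_{i+1}(T_i^{-1}-uY_{i+1}T_i)g=x_{i+1}(1-uY_{i+1})g.$$

Thus $F_{s_iI}=tT_iF_I$. Every $m$-subset is reached from $[m]$ by such moves, which proves (a).

For (b), fix $i$. If $s_iI=I$, then $T_i$ commutes with $x_IR_I(z)$ and so fixes $F_I$. The remaining terms form pairs $F_I+F_{s_iI}=(1+tT_i)F_I$, which $T_i$ fixes by (2). ∎

**Lemma 2.** *As operators on $L[z]$,*

$$D(z)\,x_{[m]}R_{[m]}(z)=x_{[m]}R_{[m]}(qz)\,D(z).$$

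*Proof.* Put $\Phi=\omega x_1=qx_n\omega$ and $y_i=t^{1-i}Y_i$, so that $R_{[k]}(z)=\prod_{i\le k}(1-zy_i)$. We first verify the Knop–Sahi relations

$$y_i\Phi=\Phi y_{i+1}\quad(i<n),\qquad y_n\Phi=q\Phi y_1.\tag{7}$$

By (2) and (3), we have $T_j\Phi=\Phi T_{j+1}$ for $j<n-1$, and

$$T_{n-1}\omega\Phi=\omega^2T_1x_1=t^{-1}\omega^2x_2T_1^{-1}=t^{-1}\Phi\omega T_1^{-1}.$$

Moving $\Phi$ to the left through the word for $Y_i$ therefore gives $Y_i\Phi=t^{-1}\Phi Y_{i+1}$ for $i<n$. Next, $T_j^{-1}x_{j+1}=tx_jT_j$ gives

$$Y_n\Phi=q\,\omega T_1^{-1}\cdots T_{n-1}^{-1}x_n\omega=qt^{n-1}\omega x_1T_1\cdots T_{n-1}\omega=qt^{n-1}\Phi Y_1.$$

This proves (7). Applying (7) $m$ times,

$$D(z)\,\Phi^m=\Phi^m\prod_{i\le m}(1-qzy_i)\prod_{i>m}(1-zy_i).$$

By (3), $\Phi^m=\omega^mx_{[m]}$. Since $\omega$ commutes with $D(z)$, we may cancel $\omega^m$ on the left. Multiplying on the right by $R_{[m]}(z)$ finishes the proof. ∎

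To obtain (1), apply Lemma 2 to $f\in\Lambda$, and then apply $H$, which commutes with $D(z)$. By Lemma 1(a), used for $f$ and for $D(z)f$, the result is

$$D(z)\mathcal B_m(z)f=\mathcal B_m(qz)D(z)f.$$

## 4. Raising and lowering

For dominant $\lambda$ and $\mu$, let $\psi_{\mu/\lambda}\in\mathbb K$ be the coefficient of $P_\mu$ in $e_mP_\lambda$. Comparing leading monomials gives $\psi_{(\lambda+1^m)/\lambda}=1$. We assume nothing else about these coefficients.

**Theorem B.** *For every dominant $\lambda\in\mathbb Z^n$,*

$$\mathcal B_m(z)P_\lambda=\sum_I\psi_{(\lambda+1_I)/\lambda}\,\prod_{i\in I}(1-zq^{\lambda_i}t^{1-i})\;P_{\lambda+1_I},\tag{8}$$

*where $I$ runs over the $m$-subsets of $[n]$ for which $\lambda+1_I$ is dominant.*

*Proof.* By Lemma 1(b), we can write $\mathcal B_m(z)P_\lambda=\sum_\mu b_\mu(z)P_\mu$ with $b_\mu\in\mathbb K[z]$ and $b_\mu(0)=\psi_{\mu/\lambda}$. By (1) and (5),

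$$d_\mu(z)\,b_\mu(z)=d_\lambda(z)\,b_\mu(qz).$$

Fix $\mu$ and an integer $N\le\min(\lambda_n,\mu_n)$. For $\alpha\in\{\lambda,\mu\}$ put

$$w_\alpha(z)=\prod_{i=1}^n\ \prod_{N\le k<\alpha_i}(1-zq^kt^{1-i}).$$

By telescoping, $w_\mu/w_\lambda$ satisfies the same equation as $b_\mu$. Hence the power series $b_\mu w_\lambda/w_\mu$ is invariant under $z\mapsto qz$, so it is constant. Therefore

$$b_\mu(z)=\psi_{\mu/\lambda}\,\frac{w_\mu(z)}{w_\lambda(z)}.\tag{9}$$

Suppose $\psi_{\mu/\lambda}\ne0$. Since $b_\mu$ is a polynomial, $w_\lambda$ divides $w_\mu$. The factors $1-zq^kt^{1-i}$ have distinct roots, so $\lambda_i\le\mu_i$ for all $i$. This conclusion holds for every $m$ and $\lambda$.

Now apply $\iota$ to the expansion of $e_mP_\lambda$ and multiply by $e_n$. Since $e_n\,\iota(e_m)=e_{n-m}$, we find that $P_{\mu^*+1^n}$ occurs in $e_{n-m}P_{\lambda^*}$. The preceding paragraph gives $\lambda_i^*\le\mu_i^*+1$ for all $i$. Equivalently, $\mu_i\le\lambda_i+1$ for all $i$.

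Thus $\mu=\lambda+1_I$, and $|I|=m$ by degree. Now (9) gives (8). ∎

For the rest of this section, $\lambda$ is a partition with $\ell(\lambda)\le m$.

**Raising.** Put $z=t^m$ in (8). If $I\ne[m]$, then $I$ contains an index greater than $m$. Since $\lambda_{m+1}=\dots=\lambda_n=0$ and $\lambda+1_I$ is dominant, $I$ contains $m+1$. The factor for $i=m+1$ is $1-t^mt^{-m}=0$. Only $I=[m]$ survives, so

$$B_mP_\lambda=\prod_{i=1}^m(1-q^{\lambda_i}t^{m+1-i})\,P_{\lambda+1^m}.$$

The box $(i,1)$ of $\lambda+1^m$ has arm $\lambda_i$ and leg $m-i$, and the other columns form a copy of $\lambda$. So this product equals $c_{\lambda+1^m}/c_\lambda$. This proves $B_mJ_\lambda=J_{\lambda+1^m}$.

**Lowering.** By (6), $A_mP_\lambda=\iota\big(\mathcal B_m(1)P_{\lambda^*}\big)$. Apply (8) to $\lambda^*$ with $z=1$. The first $n-\ell(\lambda)$ entries of $\lambda^*$ are zero. If $I$ contains one of these positions, dominance forces $1\in I$, and the factor for $i=1$ vanishes. So only subsets of the last $\ell(\lambda)$ positions contribute.

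If $\ell(\lambda)<m$, no such $m$-subset exists, and $A_mJ_\lambda=0$. If $\ell(\lambda)=m$, there is exactly one, and

$$A_mJ_\lambda=a\,J_{\lambda-1^m}\qquad\text{for some }a\in\mathbb K.\tag{10}$$

It remains to show that $a=a_\lambda$.

## 5. The lowering constant

Let $\varepsilon:L\to\mathbb K$ be evaluation at $x=(1,t,\dots,t^{n-1})$. The definitions give $\varepsilon T_i=\varepsilon$ and $\varepsilon\iota=\iota\varepsilon$.

**Lemma 3.** *Let $0\le s\le m$ and $Z=\{s+1,\dots,s+n-m\}$. If $\lambda$ is dominant and $\lambda_i=0$ for all $i\in Z$, then*

$$\varepsilon\big(\mathcal B_m(t^s)P_\lambda\big)=t^{\binom m2}\prod_{i\in[n]\setminus Z}(1-q^{\lambda_i}t^{s+n-m+1-i})\;\varepsilon(P_\lambda).$$

*Proof.* Write $Y_I=\prod_{i\in I}Y_i$. If $i\in I$ and $i+1\notin I$, then $Y_I=T_iY_{s_iI}T_i$ by (4). Hence $\gamma_r=\varepsilon(Y_IP_\lambda)$ depends only on $r=|I|$.

It follows that $E_k(z)=\varepsilon(R_I(z)P_\lambda)$ depends only on $k=|I|$. Indeed, it is obtained from

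$$p_k(z)=\prod_{\nu=1}^k(1-zt^{1-\nu})$$

by multiplying the coefficient of $z^r$ by $\gamma_r$. We have

$$p_k(tz)-t^kp_k(z)=\big((1-tz)-t^k(1-zt^{1-k})\big)\,p_{k-1}(z)=(1-t^k)\,p_{k-1}(z).$$

Comparing coefficients of $z^r$ gives the same identity for the $E_k$:

$$(1-t^k)E_{k-1}(z)=E_k(tz)-t^kE_k(z).$$

Iterating this for $k=m+1,\dots,n$ gives, with some constants $\beta_j$,

$$E_m(z)\prod_{k=m+1}^n(1-t^k)=E_n(t^{n-m}z)+\sum_{0\le j<n-m}\beta_jE_n(t^jz).$$

By (5), $E_n(z)=d_\lambda(z)\,\varepsilon(P_\lambda)$. At $z=t^s$ every term of the last sum vanishes, because $\lambda_{s+j+1}=0$.

Now $\varepsilon(\mathcal B_m(z)P_\lambda)=\varepsilon(e_m)E_m(z)$, and the finite $q$-binomial theorem gives

$$\varepsilon(e_m)=t^{\binom m2}\,\frac{\prod_{k=m+1}^n(1-t^k)}{\prod_{j=1}^{n-m}(1-t^j)}.$$

Therefore

$$\varepsilon\big(\mathcal B_m(t^s)P_\lambda\big)=t^{\binom m2}\,\frac{d_\lambda(t^{s+n-m})}{\prod_{j=1}^{n-m}(1-t^j)}\,\varepsilon(P_\lambda).$$

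The factors of $d_\lambda$ indexed by $Z$ cancel the denominator. ∎

Let $\lambda$ be a partition of length $m$, and put $\mu=\lambda-1^m$. Apply Lemma 3 to $\mu$ with $s=m$. Since $B_mJ_\mu=J_\lambda$, we get

$$\varepsilon(J_\lambda)=t^{\binom m2}\prod_{i=1}^m(1-q^{\lambda_i-1}t^{n+1-i})\;\varepsilon(J_\mu).\tag{11}$$

By induction on the number of columns, (11) shows that $\varepsilon(J_\alpha)\ne0$ for every partition $\alpha$ of length at most $n$.

Next apply Lemma 3 to $\lambda^*$ with $s=0$. The product there is $\prod_{i=1}^m(1-q^{-\lambda_i}t^{i-m})$. Applying $\iota$, using (6), and multiplying by $c_\lambda$, we get

$$\varepsilon(A_mJ_\lambda)=t^{-\binom m2}\prod_{i=1}^m(1-q^{\lambda_i}t^{m-i})\;\varepsilon(J_\lambda).\tag{12}$$

Equations (10)–(12) give $a\,\varepsilon(J_\mu)=a_\lambda\,\varepsilon(J_\mu)$, so $a=a_\lambda$. Finally, $a_\lambda\in\mathbb Z[q,t]$ because $\lambda_i\ge1$ for $i\le m$. This completes the proof of Theorem A. ∎

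## 6. Integrality of the Kostka coefficients

For completeness we include the main application of Theorem A. The deduction is that of [KN1], slightly shortened.

Define $K_{\lambda\mu}(q,t)$ by $J_\mu=\sum_\lambda K_{\lambda\mu}(q,t)S_\lambda(x;t)$, with $n\ge|\mu|$. The big Schur functions $S_\lambda(x;t)$ have Schur coefficients in $\mathbb Z[t]$ and satisfy $S_\lambda(x;0)=s_\lambda(x)$ [M1, III.4]. In this section only, we use Macdonald's duality $K_{\lambda\mu}(q,t)=K_{\lambda'\mu'}(t,q)$ [M1, VI (8.15)].

**Corollary.** *The $K_{\lambda\mu}(q,t)$ and the monomial coefficients of $J_\mu$ lie in $\mathbb Z[q,t]$.*

*Proof.* Theorem A gives

$$J_\mu=B_n^{\mu_n}B_{n-1}^{\mu_{n-1}-\mu_n}\cdots B_1^{\mu_1-\mu_2}(1).$$

The operators $T_i^{\pm1}$ and $\omega$ preserve $\mathbb Z[q,t^{\pm1}][x]$, so $J_\mu$ lies in this ring.

Let $g(t)\in\mathbb Z[t]$ be the determinant of the matrix expressing the $S_\lambda$ in Schur functions in degree $|\mu|$. Then $g(0)=1$. By Cramer's rule, $t^Ng(t)K_{\lambda\mu}\in\mathbb Z[q,t]$ for large $N$. By duality, $q^Ng(q)K_{\lambda\mu}\in\mathbb Z[q,t]$ as well. The two multipliers are coprime in the unique factorization domain $\mathbb Z[q,t]$, so $K_{\lambda\mu}\in\mathbb Z[q,t]$. The claim about $J_\mu$ follows from its expansion in the $S_\lambda$. ∎
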